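# Irregular connections and quiver varieties: a short proof by two-block elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroe and Yamakawa proved that the moduli space of stable connections on a trivial bundle over $\mathbb P^1$, with one unramified irregular pole and any number of simple poles, is symplectomorphic to a quiver variety. We give a short, self-contained proof of the full theorem. A single induction, based on a $2\times2$ block identity, gives the quiver coordinates, the moment map equations and the symplectic form. The change of coordinates and its inverse are noncommutative polynomials, so they preserve invariant subspaces automatically.

## 1. Introduction

**Known results.** Crawley-Boevey [CB2] identified moduli spaces of irreducible Fuchsian systems with quiver varieties of star-shaped quivers. Boalch [B2, B3] extended this to one unramified irregular pole of order at most three. In [B2, Appendix C] he gave the quiver for a pole of any order and sketched the general statement. Hiroe and Yamakawa [HY] proved it, and theirs is the simplest complete proof I know of. Later work gives an open embedding for several irregular poles [H1] and revisits the triangular factorisation, still using extended orbits [H2].

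**What is new.** The theorem below is the main theorem of [HY], with the same quiver, dimension vector and parameters. The pole order and the Jordan types are arbitrary, and there is no genericity assumption. What is new is the proof, which rests on two observations.

1. It suffices to split into two blocks at a time, the kernel and the image of the leading coefficient. The residue can be carried through the same step.
2. This step is inverted by noncommutative polynomials. Hence equivariance, uniqueness of the eigenspace decomposition and the comparison of invariant subspaces at the irregular pole need no further analysis.

| Ingredient of [HY] | Replacement here |
|---|---|
| Extended orbits, reduction in stages, formal reduction theory (§§2.2, 2.3, 4.1) | The diagonal blocks of (3) |
| Triangular decomposition along a chain of parabolic subalgebras (§3.2) | The recursion (4) and a geometric series |
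| Evaluation of the symplectic form (§3.2) | The identity of one-forms (7) |
| Three lemmas on invariant subspaces, using results of Babbitt–Varadarajan and Rosenlicht (§3.3) | The same recursion (4) |

No result of [HY] is used. We take for granted only the standard facts about coadjoint orbits and symplectic quotients that are needed to state the theorem.

**Credit for ideas.** Splitting a system by its leading coefficient is classical [W]. Building the graph by successive splittings is Boalch's fission [B2]. Triangular factorisation is also the starting point of [HY]. Babich and Derkachov [BD] used Gauss factorisation to obtain birational Darboux coordinates on ordinary conjugacy classes; in our setting the factorisation is defined everywhere. The lemma in §4 is essentially Crawley-Boevey's [CB2], and we include its proof.

## 2. The theorem

### Polar parts

Let $E=\mathbb C^n$, $\mathfrak g=\operatorname{End}E$ and $G=\mathrm{GL}(E)$. For $A=\sum A_jz^j\in\mathfrak g((z))$, put $A_-=\sum_{j<0}A_jz^j$. We identify the polar part of $A\,dz/z$ with $A_-+A_0$. Write $\langle A,u\rangle$ for the constant term of $\operatorname{tr}(Au)$.

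The group $G[[z]]$ acts on polar parts by conjugation. This agrees with the gauge action, since $dg\,g^{-1}$ has no pole. On each orbit the action factors through a finite-dimensional group of jets, and differential forms on the group are understood on such a quotient. Each orbit carries the Kirillov–Kostant form

$$\omega([u,A],[v,A])=\langle A,[u,v]\rangle .\tag{1}$$

By the Maurer–Cartan equation, its pullback under $g\mapsto g\eta g^{-1}$ is $-d\langle\eta,g^{-1}dg\rangle$.

### The moduli space

Let $x$ be an affine coordinate on $\mathbb P^1$, with the irregular pole at infinity, and let $z=1/x$. Fix the following data:

- a decomposition $E=\bigoplus_{p\in I}V_p$ into nonzero subspaces, with projections $e_p$;
- an irregular type $T=\sum_p T_pe_p$, with distinct $T_p\in z^{-1}\mathbb C[z^{-1}]$;
- a matrix $L=\bigoplus_pL_p$, with $L_p\in\operatorname{End}V_p$;
- a finite set $D_0\subset\mathbb C$ and matrices $L_t\in\mathfrak g$ for $t\in D_0$.

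Put $\Lambda=z\,dT/dz$, and let $(O_\infty,\omega_\infty)$ be the orbit of $\eta=\Lambda+L$. Put $V_t=E$ for $t\in D_0$. For $s\in I\sqcup D_0$, let $(O_s,\omega_s)$ be the conjugacy class of $L_s$ in $\operatorname{End}V_s$, with the form (1).

The connections with these local data are

$$d-B\,\frac{dz}{z}-\sum_{t\in D_0}R_t\,\frac{dx}{x-t},\qquad B\in z^{-1}\mathfrak g[z^{-1}],\quad R_t\in O_t,\quad B-\sum_tR_t\in O_\infty .\tag{2}$$

Such a connection is *stable* if no nonzero proper subspace of $E$ is invariant under all the $R_t$ and all the coefficients of $B$. The moduli space $\mathcal M^*_s$ is the set of stable connections (2) modulo $G$. It is the stable part of the symplectic quotient of $O_\infty\times\prod_tO_t$ by $G$, the moment map being the sum of the residues [B1].

### The quiver variety

The *core* $\Gamma$ has vertex set $I$ and $\deg_{1/z}(T_p-T_q)-1$ arrows between distinct vertices $p,q$, oriented in any way.

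For each $s\in I\sqcup D_0$ choose numbers $\lambda_{s,1},\dots,\lambda_{s,m_s}$ with $\prod_l(L_s-\lambda_{s,l})=0$. The quiver $\mathsf Q$ is obtained from $\Gamma$ by adding vertices $[s,l]$ for $1\le l<m_s$, and the following arrows whenever their endpoints exist:

$$[s,l]\to[s,l-1]\ \ (l\ge2),\qquad [p,1]\to p,\qquad [t,1]\to p\qquad(p\in I,\ t\in D_0).$$

Put

$$V_{[s,l]}=\operatorname{im}\prod_{i\le l}(L_s-\lambda_{s,i}),\qquad \zeta_{[s,l]}=\lambda_{s,l}-\lambda_{s,l+1},\qquad \zeta_p=-\lambda_{p,1}-\sum_t\lambda_{t,1}.$$

Let $\operatorname{Rep}(\mathsf Q)$ be the space of representations of the *doubled* quiver on these vector spaces. A point assigns to each arrow $i\to j$ a pair of maps $a:V_i\to V_j$ and $b:V_j\to V_i$. The symplectic form and the moment map for $G_V=\prod_{i\text{ vertex}}\mathrm{GL}(V_i)$ are

$$\omega_{\mathsf Q}=\sum\operatorname{tr}(da\wedge db),\qquad \mu=\sum(ab-ba),$$

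summed over the arrows. Define $\operatorname{Rep}(\Gamma)$, $\omega_\Gamma$ and $\mu^\Gamma$ in the same way.

The quiver variety $\mathfrak M^s_{\mathsf Q}(V,\zeta)$ is the set of irreducible representations in $\mu^{-1}(\zeta)$ modulo $G_V$. Reversing an arrow and replacing $(a,b)$ by $(b,-a)$ preserves the form, the moment map and all subrepresentations. So we may orient $\Gamma$ as convenient.

The groups $G/\mathbb C^\times$ and $G_V/\mathbb C^\times$ act freely and properly on the respective stable loci [K]. Both quotients are therefore complex symplectic manifolds of pure dimension, possibly empty. Their forms are characterised by pulling back to the restrictions of the ambient forms to the level sets.

> **Theorem** (Hiroe–Yamakawa). There is a symplectomorphism $\mathfrak M^s_{\mathsf Q}(V,\zeta)\cong\mathcal M^*_s$.

## 3. The irregular pole

Let $H=\prod_{p\in I}\mathrm{GL}(V_p)$ and $K=\{g\in G[[z]]:g(0)\in H\}$. Let $N\subset O_\infty$ be the $K$-orbit of $\eta$. For a Laurent series $A$, we write $A\in N$ to mean $A_-+A_0\in N$. Maps between summands of $E$ are extended by zero to elements of $\mathfrak g$.

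> **Proposition.** There is a map $\operatorname{Rep}(\Gamma)\to z^{-1}\mathfrak g[z^{-1}]$, $\xi\mapsto B_\xi$, with the following properties.
>
> **(a)** The coefficients of $B_\xi$ are noncommutative polynomials in the $e_p$ and the components of $\xi$. Conversely, the $e_p$ and the components of $\xi$ are noncommutative polynomials in the coefficients of $B_\xi$. These polynomials may have constant terms, and they do not depend on $\xi$.
>
> **(b)** $A\in N$ if and only if $A_-=B_\xi$ for some $\xi$, necessarily unique by (a), and
> $$R_p:=e_pA_0e_p-\mu^\Gamma_p(\xi)\in O_p\qquad\text{for all }p\in I.$$
>
> **(c)** Regarding $\xi$ and the $R_p$ as functions on $N$, we have $\omega_\infty|_N=\xi^*\omega_\Gamma+\sum_pR_p^*\omega_p$.

**Proof.** We use induction on $|I|$. Adding a scalar $f\in z^{-1}\mathbb C[z^{-1}]$ to $\Lambda$ translates $N$ by $f$. It does not change $\Gamma$, and it does not change (1) because commutators are traceless. Translating $B_\xi$ as well, we may assume that some $T_p$ is zero. If $|I|=1$, then $\Lambda=0$ and $N=O_p$, so $B_\xi=0$ works.

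Suppose $|I|>1$. Write $\Lambda=Cz^{-r}+O(z^{1-r})$ with $C\ne0$ and $r\ge1$, and split

$$E=E'\oplus E'',\qquad E'=\ker C,\qquad E''=\operatorname{im}C .$$

This partitions $I$ into nonempty sets $I'$ and $I''$. Each vertex of $I'$ is joined to each vertex of $I''$ by exactly $r-1$ arrows, which we orient from $I'$ to $I''$. Primes will denote the objects attached to $E'$ and $E''$, for which the proposition holds by induction.

Since $C$ is diagonalisable, the projections onto $E'$ and $E''$ and the inverse of $C$ on $E''$ are polynomials in $C$. Call a series *admissible* if it has the form $Cz^{-r}+O(z^{1-r})$. Every $A\in N$ is admissible, because $H$ commutes with $C$.

**Step 1: the coordinates and part (a).** We claim that every admissible $A$ can be written uniquely as

$$A=(1+X)\,U\,(1-X)=\begin{pmatrix}A'-YX&Y\\ XA'-A''X-XYX&A''+XY\end{pmatrix},\qquad U=\begin{pmatrix}A'&Y\\0&A''\end{pmatrix},\tag{3}$$

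with $X\in z\operatorname{Hom}(E',E'')[[z]]$ and $U$ admissible.

Indeed, $X^2=0$, so (3) says $A(1+X)=(1+X)U$. As $XC=0$, the coefficient of $z^{j-r}$ in this equation reads

$$U_{j-r}-CX_j=A_{j-r}+\sum_{i=1}^{j-1}\bigl(A_{j-r-i}X_i-X_iU_{j-r-i}\bigr)\qquad(j\ge1).\tag{4}$$

Recursively, the lower left block determines $X_j$, and the other three blocks determine $U_{j-r}$. This proves the claim.

The equations with $j\le r$ show that $A\bmod z$ determines $U\bmod z$. Those with $j<r$ show:

$(*)$ The coefficients of $A_-$ and those of $(U_-,X_1,\dots,X_{r-1})$ are fixed noncommutative polynomials in each other.

A point $\xi\in\operatorname{Rep}(\Gamma)$ consists of $\xi'$, $\xi''$ and maps $X_j:E'\to E''$, $Y_{-j}:E''\to E'$ for $0<j<r$. Put $X=\sum_jX_jz^j$ and $Y=\sum_jY_{-j}z^{-j}$, and define

$$B_\xi=\left[(1+X)\begin{pmatrix}B_{\xi'}&Y\\0&B_{\xi''}\end{pmatrix}(1-X)\right]_- .\tag{5}$$

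The middle factor is admissible, since by (b) its diagonal blocks are negative parts of elements of $N'$ and $N''$.

The first half of (a) is clear from (5) and induction. For the second half, $C$ is a coefficient of $B_\xi$, so we recover the projections onto $E'$ and $E''$ as polynomials. Then $(*)$ recovers $B_{\xi'}$, $B_{\xi''}$, $X_j$ and $Y_{-j}$. Induction recovers the $e_p$, $\xi'$ and $\xi''$, and hence also the remaining components $e_qX_je_p$ and $e_pY_{-j}e_q$. This proves (a).

**Step 2: part (b).** Both conditions in (b) force $A$ to be admissible, so write it as in (3). We first show that

$$A\in N\iff A'\in N'\ \text{ and }\ A''\in N''.$$

Suppose $A\in N$. Since $A\bmod z$ determines $U\bmod z$, we may assume $A=g\eta g^{-1}$ with $g\in K$. As $g(0)$ is block diagonal, Gaussian elimination gives

$$g=(1+X)\,w,\qquad X=g_{21}g_{11}^{-1}=O(z),\qquad w=\begin{pmatrix}g'&*\\0&g''\end{pmatrix},\quad g'\in K',\ g''\in K''.\tag{6}$$

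By uniqueness, this $X$ is the one in (3), and $U=w\eta w^{-1}$. Thus $A'=g'\eta'(g')^{-1}\in N'$ and $A''=g''\eta''(g'')^{-1}\in N''$.

For the converse, note that $A'$ and $Y$ are $O(z^{1-r})$, while $(A'')^{-1}=O(z^r)$. So the series

$$Z=\sum_{i\ge0}(A')^i\,Y\,(A'')^{-i-1}$$

converges in $z\operatorname{Hom}(E'',E')[[z]]$. It satisfies $ZA''-A'Z=Y$, that is, $U=(1+Z)(A'\oplus A'')(1-Z)$. Hence $A$ is $K$-conjugate to $A'\oplus A''$, which proves the converse.

It remains to compare the right-hand sides of (b). By $(*)$, we have $A_-=B_\xi$ exactly when $A'_-=B_{\xi'}$, $A''_-=B_{\xi''}$, and the other components of $\xi$ are the coefficients $X_j,Y_{-j}$ $(0<j<r)$ in (3). By (3), the block diagonal part of $A$ is $(A'\oplus A'')+XY-YX$. The constant term of $XY-YX$ is

$$\sum_{j=1}^{r-1}(X_jY_{-j}-Y_{-j}X_j).$$

Its $(p,p)$ block is exactly the contribution to $\mu^\Gamma_p$ of the arrows from $I'$ to $I''$. So $R_p$ is the same whether it is computed from $A$, or from whichever of $A',A''$ contains the vertex $p$. Part (b) follows by induction.

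**Step 3: part (c).** From (6) and $X\,dX=0$ we get $g^{-1}dg=w^{-1}(dX)w+w^{-1}dw$. Since $w\eta w^{-1}=U$,

$$\langle\eta,g^{-1}dg\rangle=\sum_{j=1}^{r-1}\operatorname{tr}(Y_{-j}\,dX_j)+\langle\eta',(g')^{-1}dg'\rangle+\langle\eta'',(g'')^{-1}dg''\rangle .\tag{7}$$

Apply $-d$. The sum becomes $\sum_j\operatorname{tr}(dX_j\wedge dY_{-j})$, the contribution to $\omega_\Gamma$ of the arrows from $I'$ to $I''$. By induction, the last two terms give the rest of $\xi^*\omega_\Gamma+\sum_pR_p^*\omega_p$. So (c) holds after pullback along the surjective submersion $K\to N$, and therefore on $N$. ∎

## 4. The legs

Fix $s\in I\sqcup D_0$. Write $m=m_s$, $\lambda_l=\lambda_{s,l}$ and $f_l(y)=\prod_{i\le l}(y-\lambda_i)$. Put $E_0=V_s$, $E_l=V_{[s,l]}$ for $0<l<m$, and $E_m=0$.

A *leg* is a family of maps $a_l:E_l\to E_{l-1}$ and $b_l:E_{l-1}\to E_l$, for $1\le l\le m$, such that

$$a_{l+1}b_{l+1}+\lambda_{l+1}=b_la_l+\lambda_l\qquad(1\le l<m).$$

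These are the equations $\mu=\zeta$ at the vertices $[s,l]$. For $s\in D_0$, the maps between $V_{[s,1]}$ and the various $V_p$ are assembled into $a_1$ and $b_1$.

Put

$$R=a_1b_1+\lambda_1,\qquad \iota_l=a_1\cdots a_l,\qquad \pi_l=b_l\cdots b_1,\qquad \iota_0=\pi_0=1 .$$

Call $R$ the *residue* of the leg. Call the leg *tight* if every $\iota_l$ is injective and every $\pi_l$ is surjective.

> **Lemma.**
>
> **(i)** For any leg and any $R$-invariant subspace $S\subset E_0$, each of the families $(\pi_lS)_l$ and $(\iota_l^{-1}S)_l$ is preserved by all the $a_l$ and $b_l$.
>
> **(ii)** The residue gives a bijection from tight legs modulo $\prod_{l\ge1}\mathrm{GL}(E_l)$ onto $O_s$.
>
> **(iii)** Tight legs form a manifold, on which $\sum_l\operatorname{tr}(da_l\wedge db_l)=R^*\omega_s$.

**Proof.** By induction on $l$, the leg equations give

$$a_l\pi_l=\pi_{l-1}(R-\lambda_l),\qquad \iota_lb_l=(R-\lambda_l)\iota_{l-1},\qquad \iota_l\pi_l=f_l(R).$$

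The first two identities, together with $b_l\pi_{l-1}=\pi_l$ and $\iota_{l-1}a_l=\iota_l$, prove (i).

For a tight leg, $\iota_l$ identifies $E_l$ with $\operatorname{im}f_l(R)$. It turns $a_l$ into the inclusion and $b_l$ into $R-\lambda_l$. So $R$ determines the leg up to $\prod_{l\ge1}\mathrm{GL}(E_l)$. Conversely, this recipe gives a tight leg for every $R\in O_s$.

To finish (ii), we check that the residue of a tight leg lies in $O_s$. We have $\operatorname{rk}f_l(R)=\dim E_l=\operatorname{rk}f_l(L_s)$, and in particular $f_m(R)=0$. These ranks determine the Jordan form, because $\operatorname{rk}f_{l-1}(R)-\operatorname{rk}f_l(R)$ counts the Jordan blocks with eigenvalue $\lambda_l$ and size at least $\#\{i\le l:\lambda_i=\lambda_l\}$.

By (ii), tight legs form a single orbit of $\prod_{l\ge0}\mathrm{GL}(E_l)$. On the tangent vectors generated by Lie algebra elements $u,v$, the form in (iii) takes the value $\operatorname{tr}(\nu[u,v])$, where $\nu=\sum_l(a_lb_l-b_la_l)$ is the moment map. Now $\nu$ equals $R-\lambda_1$ on $E_0$ and is scalar on every other $E_l$. So this value is $\operatorname{tr}(R[u_0,v_0])$, which proves (iii). ∎

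## 5. Proof of the theorem

A point $\Xi\in\mu^{-1}(\zeta)$ consists of $\xi\in\operatorname{Rep}(\Gamma)$ and one leg for each $s\in I\sqcup D_0$, with residue $R_s$, subject to the equations at the core vertices. By the definition of $\zeta_p$, these are

$$\mu^\Gamma_p(\xi)+R_p+\sum_te_pR_te_p=0\qquad(p\in I).\tag{8}$$

Call $\Xi$ *tight* if all its legs are. In that case $R_s\in O_s$ for all $s$, so (8) and Proposition (b) give $B_\xi-\sum_tR_t\in N$. Therefore

$$F(\Xi)=d-B_\xi\,\frac{dz}z-\sum_tR_t\,\frac{dx}{x-t}$$

is a connection of the form (2). By Proposition (a), $F$ is polynomial, and it is equivariant for the projection $G_V\to H\subset G$.

**Orbits.** We show that $F$ induces a bijection from $G_V$-orbits of tight points to $G$-orbits of connections (2).

Since $G[[z]]=G\cdot K$, every connection (2) is $G$-conjugate to one with $B-\sum_tR_t\in N$. Proposition (b) then supplies $\xi$ and matrices $R_p\in O_p$ satisfying $B=B_\xi$ and (8). Lemma (ii) supplies the legs. This proves surjectivity.

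Suppose $hF(\Xi)h^{-1}=F(\tilde\Xi)$ with $h\in G$. Conjugation commutes with noncommutative polynomials, so Proposition (a) gives $he_ph^{-1}=e_p$ and $h\xi h^{-1}=\tilde\xi$. Thus $h\in H\subset G_V$, and the points $h\Xi$ and $\tilde\Xi$ have the same core and the same $R_t$. By (8) they have the same $R_p$. By Lemma (ii) they lie in one orbit. This proves injectivity.

**Stability.** Let $\Xi\in\mu^{-1}(\zeta)$. Call $S\subset E$ *invariant* if it is preserved by the $R_t$ and the coefficients of $B_\xi$. By Proposition (a), this is the same as being preserved by the $R_t$, the $e_p$ and the components of $\xi$.

Hence every subrepresentation $W$ of $\Xi$ gives an invariant subspace $S=\bigoplus_{p\in I}W_p$. Conversely, if $S$ is invariant, then $e_pS$ is $R_p$-invariant by (8). So either construction in Lemma (i) extends $(e_pS)_{p\in I}$ to a subrepresentation of $\Xi$.

Suppose $\Xi$ is irreducible. Extending $S=0$ by the spaces $\ker\iota_l$ gives a proper subrepresentation, which must be zero. Extending $S=E$ by the spaces $\operatorname{im}\pi_l$ gives a nonzero subrepresentation, which must be everything. So $\Xi$ is tight.

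For tight $\Xi$, injectivity of the $\iota_l$ shows that $W=0$ if and only if $S=0$. Surjectivity of the $\pi_l$ shows that $W$ is everything if and only if $S=E$. So a tight $\Xi$ is irreducible if and only if $F(\Xi)$ is stable. Consequently $F$ induces a holomorphic bijection

$$\bar F:\mathfrak M^s_{\mathsf Q}(V,\zeta)\longrightarrow\mathcal M^*_s .$$

**Symplectic forms.** On the irreducible locus of $\mu^{-1}(\zeta)$, Proposition (c) and Lemma (iii) give

$$F^*\Bigl(\omega_\infty+\sum_t\omega_t\Bigr)=\xi^*\omega_\Gamma+\sum_pR_p^*\omega_p+\sum_tR_t^*\omega_t=\omega_{\mathsf Q}.$$

So $\bar F$ pulls one symplectic form back to the other, and in particular it is an immersion. Since it is also surjective, the dimensions agree by Sard's theorem. Thus $\bar F$ is a bijective local biholomorphism preserving the forms, that is, a symplectomorphism. ∎

## 6. Remarks

**An example.** Formula (5) is explicit. For $E=V_1\oplus V_2$ and $\Lambda=z^{-3}e_2$, the core has two arrows from $1$ to $2$. With $a_j=X_j$ and $b_j=Y_{-j}$,

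$$B_\xi=\begin{pmatrix}-b_2a_1z^{-1}&b_2z^{-2}+b_1z^{-1}\\-a_1z^{-2}-a_2z^{-1}&z^{-3}+a_1b_2z^{-1}\end{pmatrix}.$$

**The unipotent orbit.** Let $O_B$ be the coadjoint orbit of $\Lambda$ under $\{g\in G[[z]]:g(0)=1\}$, and take $L=0$. Then $N$ is a single orbit of this group. The map $A\mapsto A_-$ is a surjective submersion $N\to O_B$, and it pulls the Kirillov–Kostant form back to $\omega_\infty|_N$. The Proposition therefore shows that $\xi\mapsto B_\xi$ is an $H$-equivariant symplectomorphism $\operatorname{Rep}(\Gamma)\cong O_B$. This recovers the local result of [HY, §3.3] as well.

**Existence.** As in [HY], the theorem and Crawley-Boevey's criterion for irreducible points of $\mu^{-1}(\zeta)$ [CB1, Theorem 1.2] together solve the additive Deligne–Simpson problem with one unramified irregular pole.
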